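\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of dispersive decay for the energy-critical NLS]{A short proof of dispersive decay for the energy-critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kowalski's theorem that solutions of the energy-critical nonlinear Schr\"odinger equation in dimensions $d=3,4$ obey the $L^{p'}\to L^p$ decay estimate of the free flow. The proof uses no Lorentz or Besov spaces. It also gives the endpoint $d=4$, $p=\infty$ for data in $L^1\cap\dot H^1$.
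\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{3,4\}$. We are concerned with the rate at which solutions $u:\R\times\R^d\to\C$ of the \emph{energy-critical nonlinear Schr\"odinger equation}
\begin{equation}\label{NLS}\tag{NLS}
iu_t+\Delta u\pm|u|^{\frac4{d-2}}u=0,\qquad u(0)=u_0\in\dot H^1(\R^d),
\end{equation}
decay in time. The upper sign is focusing and the lower sign is defocusing. The rescaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x),\qquad\lambda>0,
\end{equation}
takes solutions to solutions and does not change the energy
\[
E(u)=\int\tfrac12|\nabla u|^2\mp\tfrac{d-2}{2d}|u|^{\frac{2d}{d-2}}\,dx.
\]

The global theory in the defocusing case is due to Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} and to Ryckman and Vi\c{s}an \cite{RV}. In the focusing case it is due to Kenig and Merle \cite{KM} and to Dodson \cite{Dodson}, and it applies below the ground state $W(x)=(1+\frac{|x|^2}{d(d-2)})^{-(d-2)/2}$.

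\begin{theorem}[Well-posedness, \cite{CKSTT,Dodson,KM,RV}]\label{gwp}
Let $u_0\in\dot H^1(\R^d)$. For the focusing equation, suppose that $\|u_0\|_{\dot H^1}<\|W\|_{\dot H^1}$, that $E(u_0)<E(W)$, and, if $d=3$, that $u_0$ is radial. Then \eqref{NLS} has a unique global solution $u\in C_t\dot H^1_x$, and
\begin{equation}\label{M}
\|\nabla u\|_{L^\infty_tL^2_x(\R\times\R^d)}+\|u\|_{L_{t,x}^{\frac{2(d+2)}{d-2}}(\R\times\R^d)}\le M
\end{equation}
with $M=C(\|u_0\|_{\dot H^1})$. The scattering states $u_\pm=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $\dot H^1$.
\end{theorem}

We have written the bound $M$ as in \cite{Kowalski}. In the focusing case this notation suppresses a dependence on the gap $E(W)-E(u_0)$. Every constant below depends on the solution only through $M$.

The free flow obeys the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}f\|_{L^p}\lesssim|t|^{-\gamma}\|f\|_{L^{p'}},\qquad\gamma=d\big(\tfrac12-\tfrac1p\big),\quad 2\le p\le\infty.
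\end{equation}
Kowalski \cite{Kowalski} showed that the nonlinear flow does as well. Our purpose is to give a short proof of his theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $d\in\{3,4\}$ and $2<p\le\infty$. If $u$ is a global solution of \eqref{NLS} that satisfies \eqref{M}, and $u_0\in L^{p'}$, then
\[
\|u(t)\|_{L^p}\le C(M,d,p)\,|t|^{-d(\frac12-\frac1p)}\|u_0\|_{L^{p'}}\qtq{for all}t\ne0.
\]
In particular, this holds with a constant $C(\|u_0\|_{\dot H^1},d,p)$ for all $u_0\in L^{p'}\cap\dot H^1$ covered by Theorem \ref{gwp}.
\end{theorem}

For $(d,p)\ne(4,\infty)$, the last assertion is \cite[Theorem 1.2]{Kowalski}. The case $(d,p)=(4,\infty)$ is proved in \cite[Theorem 1.3]{Kowalski} by a separate argument, under the stronger hypothesis $u_0\in\dot B^1_{2,1}$. To our knowledge it is new for data in $L^1\cap\dot H^1$. Here it needs no separate treatment.

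The same proof allows a scattering state to replace the initial data; compare \cite[Theorems 1.4 and 1.5]{Kowalski}.

\begin{theorem}\label{final}
Let $d\in\{3,4\}$ and $2<p\le\infty$. If $u$ is a global solution of \eqref{NLS} that satisfies \eqref{M}, and one of its scattering states $u_\pm$ belongs to $L^{p'}$, then
\[
\|u(t)\|_{L^p}\le C(M,d,p)\,|t|^{-d(\frac12-\frac1p)}\|u_\pm\|_{L^{p'}}\qtq{for all}t\ne0.
\]
\end{theorem}

\subsection*{Prior work}
Pointwise-in-time decay for nonlinear Schr\"odinger equations with smooth data goes back at least to Lin and Strauss \cite{LS}. For \eqref{NLS} in three dimensions, it was proved for $H^3$ data in \cite{FZ,GHS}. Fan, Killip, Vi\c{s}an, and Zhao \cite{FKVZ} reached critical regularity, with linear dependence on $\|u_0\|_{L^{p'}}$, for the mass-critical equation; see \cite{QS} for higher dimensions. A fuller history is given in \cite{Kowalski}.

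The proof in \cite{Kowalski} begins by establishing Strichartz estimates and global bounds in mixed Lorentz spaces. These give the range $p<\frac{2d}{d-2}$. For larger $p$, that first result is used to control the Duhamel integral at early times, by different arguments for $d=3$ and $d=4$; the second requires Lorentz indices below one. The case $p=\infty$ uses an oscillatory integral estimate when $d=3$. When $d=4$ it uses Besov spacetime bounds, a Besov stability theory, and an induction on the size of the data. The three-dimensional argument was adapted to inverse-square potentials by Wang, Xu, and Zhang \cite{WXZ} and by Jiang and Li \cite{JL}. The latter paper, which includes the case of zero potential, replaces the oscillatory integral by an endpoint Sobolev--Lorentz embedding. It retains the Lorentz spacetime bounds and the passage through a smaller exponent.

From \cite{FKVZ,Kowalski} we keep the outer frame: divide time into intervals on which the solution is small, and divide the Duhamel integral into early and late times. We estimate both parts differently, using one non-endpoint Strichartz pair in each dimension.

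\begin{enumerate}
\item At early times one needs the nonlinearity in $L^1_tL^{p'}_x$, as in \cite{JL,Kowalski}. We observe that this bound follows, for every $p$, from H\"older's inequality and the usual Strichartz bounds at the levels of mass and energy. No decay estimate is needed as an input.
\item At late times, the range $p\le\frac{2d}{d-2}$ follows from the Sobolev and Strichartz inequalities. For larger $p$, we expand the nonlinearity around the low frequencies of $u$. Terms with at least two high-frequency factors are handled by \eqref{disp}. In the other terms, the low frequencies act as a potential with integrable Fourier transform, and Galilean invariance moves such a potential outside the propagator. To use this, we run the bootstrap on $\|e^{i(t-s)\Delta}u(s)\|_{L^p}$ for all $s$ and $t$, and not only for $s=t$.
\end{enumerate}

The observation about potentials (Lemma \ref{JSS}) is due to Journ\'e, Soffer, and Sogge \cite{JSS}. Soffer and Wu \cite{SW} developed it for time-dependent potentials and nonlinear equations. Norms of the form $\sup_t|t|^{\alpha}\|e^{it\Delta}f\|_{L^p}$ were used by Cazenave and Weissler \cite{CW}. Cutting the late integral at an adjustable distance from $s=t$ is a device from the three-dimensional argument of \cite{FKVZ}, also used in \cite{Kowalski}. The step of differentiating the nonlinearity and placing one undifferentiated factor in $L^p$ follows \cite{Kowalski}.

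\subsection*{Notation}
We fix $d$ and $p$ as in Theorem \ref{main}, and $\gamma\in(0,2]$ as in \eqref{disp}. Implicit constants may depend on $d$, $p$, and $M$, and on nothing else. We abbreviate $\|f\|_{L^a(\R^d)}$ to $\|f\|_a$. Spacetime norms are taken over $\R\times\R^d$ unless a time interval is indicated. We write
\[
k=\tfrac4{d-2}\in\{2,4\},\qquad F(z)=|z|^kz,\qquad 2^*=\tfrac{2d}{d-2}=k+2.
\]
Thus $F$ is a polynomial in $z$ and $\bar z$, and $\dot H^1\hookrightarrow L^{2^*}$. Note that
\begin{equation}\label{gamma}
\tfrac1p=\tfrac1{2^*}+\tfrac{1-\gamma}d\qtq{and}\tfrac1{p'}=\tfrac1{2^*}+\tfrac{1+\gamma}d.
\end{equation}

Let $0\le\varphi\le1$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For real $N>0$, let $P_{\le N}$ be the Fourier multiplier with symbol $\varphi(\xi/N)$, and let $P_{>N}=1-P_{\le N}$. These operators commute with $e^{it\Delta}$. They are bounded on $L^a$ for $1\le a\le\infty$, uniformly in $N$.

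\section{Standard theory}

\subsection{Linear estimates}
Set
\[
(q,r,r^*)=\big(5,\tfrac{30}{11},30\big)\ \text{ if }d=3,\qquad(q,r,r^*)=(3,3,12)\ \text{ if }d=4.
\]
Then $q=k+1$, the pair $(q,r)$ is admissible (that is, $\frac2q+\frac dr=\frac d2$), and
\begin{equation}\label{numerology}
\tfrac1{r^*}=\tfrac1r-\tfrac1d,\qquad\tfrac q{r^*}=\tfrac1{2^*},\qquad\tfrac1{r'}=\tfrac1{2^*}+\tfrac{k-1}{r^*}+\tfrac1r.
\end{equation}
We will use the Sobolev inequality $\|f\|_{r^*}\lesssim\|\nabla f\|_r$ and the dual Strichartz estimate (see, e.g., \cite[\S3.1]{KV})
\begin{equation}\label{strichartz}
\Big\|\int_Je^{i(t-s)\Delta}G(s)\,ds\Big\|_2\lesssim\|G\|_{L^{q'}_tL^{r'}_x(J)}.
\end{equation}
We also need the following consequence of Galilean invariance.

\begin{lemma}[Journ\'e--Soffer--Sogge]\label{JSS}
If $\widehat V\in L^1$, $g\in L^2$, and $\tau\in\R$, then
\[
\|e^{i\tau\Delta}(Vg)\|_p\lesssim\|\widehat V\|_1\|e^{i\tau\Delta}g\|_p.
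\]
\end{lemma}

\begin{proof}
For every $\xi\in\R^d$,
\[
\big[e^{i\tau\Delta}(e^{ix\cdot\xi}g)\big](x)=e^{ix\cdot\xi-i\tau|\xi|^2}\big[e^{i\tau\Delta}g\big](x-2\tau\xi),
\]
and the right side has $L^p$ norm $\|e^{i\tau\Delta}g\|_p$. Integrate against $\widehat V(\xi)\,d\xi$ and apply Minkowski's inequality.
\end{proof}

\subsection{Spacetime bounds}
The next proposition collects the facts about \eqref{NLS} that we use. They are part of the standard perturbative theory and hold for either sign of the nonlinearity; see \cite[\S3]{CKSTT}, \cite[\S3]{RV}, \cite{TV}, and \cite[\S3.4]{KV}.

\begin{proposition}[Persistence of regularity and stability]\label{standard}
Let $u$ be a global solution of \eqref{NLS} that satisfies \eqref{M}.
\begin{enumerate}
\item[(i)] If $u(t_0)\in H^3$ for some $t_0\in\R$, then $u\in C(\R;H^3)$ and
\begin{equation}\label{bounds}
\|\nabla u\|_{L^q_tL^r_x}\lesssim1,\qquad\|u\|_{L^q_tL^r_x}\lesssim\|u(t_0)\|_2.
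\end{equation}
\item[(ii)] Suppose that $t_n\in\R$ and $\|\phi_n-u(t_n)\|_{\dot H^1}\to0$. For large $n$, the solution $u_n$ with $u_n(t_n)=\phi_n$ is global and satisfies \eqref{M} with $M+1$ in place of $M$. Moreover, $u_n\to u$ in $L^\infty_t\dot H^1_x$.
\end{enumerate}
\end{proposition}

We recall that (i) comes from the Strichartz inequality and the estimate
\[
\|\nabla^mF(u)\|_{L_{t,x}^{\frac{2(d+2)}{d+4}}}\lesssim\|u\|^k_{L_{t,x}^{\frac{2(d+2)}{d-2}}}\|\nabla^mu\|_{L_{t,x}^{\frac{2(d+2)}d}},\qquad m=0,1,3,
\]
applied on $O(1)$ intervals on which the first factor on the right is small. The $H^3$ regularity serves only to make the bootstrap quantity finite, and (ii) serves only to remove that regularity at the end.

\section{Proof of Theorem \ref{main}}

Until the approximation argument that closes this section, $u$ denotes a global solution that satisfies \eqref{M} and
\begin{equation}\label{smooth}
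u(t_0)=e^{it_0\Delta}f\qtq{for some}t_0\in\R\qtq{and}f\in H^3\cap L^{p'}.
\end{equation}
Theorem \ref{main} needs only $t_0=0$; other values will be used in Section \ref{sec:final}. Since $H^3$ is an algebra that embeds in $L^p$, all Duhamel integrals below converge absolutely in $L^p$.

\subsection{Early times}

\begin{lemma}\label{early}
We have $\|F(u)\|_{L^1_tL^{p'}_x}\lesssim\|f\|_{p'}$.
\end{lemma}

\begin{proof}
By \eqref{gamma} and \eqref{numerology},
\[
\tfrac1{p'}=\tfrac{1+\gamma}r+\tfrac{k-\gamma}{r^*}\qtq{and}\tfrac{1+\gamma}2=\tfrac1{p'}+\tfrac\gamma{2^*}.
\]
Also $\gamma\le k$ and $(1+\gamma)+(k-\gamma)=q$. Hence H\"older's inequality and \eqref{bounds} give
\[
\|F(u)\|_{L^1_tL^{p'}_x}\le\|u\|_{L^q_tL^r_x}^{1+\gamma}\|u\|_{L^q_tL^{r^*}_x}^{k-\gamma}\lesssim\|f\|_2^{1+\gamma}\le\|f\|_{p'}\|f\|_{2^*}^\gamma.
\]
Finally, $\|f\|_{2^*}\lesssim\|\nabla f\|_2=\|\nabla u(t_0)\|_2\le M$.
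\end{proof}

\subsection{Late times}
We begin with two estimates at a fixed time. The second replaces the singularity $|\tau|^{-\gamma}$ in \eqref{disp} by an integrable one.

\begin{lemma}\label{fixed}
Suppose that $p>2^*$, and put $\beta=\gamma-1\in(0,1]$. Let $g\in H^3$ satisfy $\|\nabla g\|_2\le M$, and let $\tau\ne0$. Then for all $K>0$,
\begin{equation}\label{far}
\|P_{>K}e^{i\tau\Delta}F(g)\|_p\lesssim K^{-\beta}|\tau|^{-1-\beta}.
\end{equation}
If in addition $|\tau|\le1$ and $\|e^{i\sigma\Delta}g\|_p\le1$ for $\sigma\in\{0,\tau,-\tau\}$, then
\begin{equation}\label{near}
\|e^{i\tau\Delta}F(g)\|_p\lesssim|\tau|^{-1+\kappa},\qtq{where}\kappa=\tfrac{\beta^2}{2+\beta}>0.
\end{equation}
\end{lemma}

\begin{proof}
For $N>0$, write $g=v+h$ with $v=P_{\le N}g$. Then $\|v\|_{2^*}+\|h\|_{2^*}\lesssim1$ and $\|h\|_2\lesssim N^{-1}$. By H\"older's inequality,
\begin{equation}\label{h}
\|h\|_\rho\lesssim N^{-\beta},\qtq{where}\tfrac1\rho=\tfrac\beta2+\tfrac{1-\beta}{2^*}=\tfrac1{2^*}+\tfrac\beta d.
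\end{equation}
Since $\frac1p=\frac1{2^*}-\frac\beta d$ and $2^*=k+2$, we have
\begin{equation}\label{holder}
\tfrac1{p'}=\tfrac1\rho+\tfrac k{2^*}=\tfrac2\rho+\tfrac{k-2}{2^*}+\tfrac1p.
\end{equation}

To prove \eqref{far}, take $N=K/10$. Then $P_{>K}F(v)=0$, because $F$ has degree at most five. By \eqref{h} and \eqref{holder},
\[
\|P_{>K}F(g)\|_{p'}\lesssim\|F(g)-F(v)\|_{p'}\lesssim\|h\|_\rho\big\||v|+|h|\big\|_{2^*}^k\lesssim K^{-\beta},
\]
and \eqref{far} follows from \eqref{disp}.

To prove \eqref{near}, let $N\ge1$ and expand
\begin{equation}\label{taylor}
F(g)=|v|^k\big(v+\tfrac{k+2}2h\big)+\tfrac k2|v|^{k-2}v^2\,\bar h+\mathcal R,\qquad|\mathcal R|\lesssim|h|^2(|v|+|h|)^{k-1}.
\end{equation}
We now have $\|v\|_p+\|h\|_p\lesssim1$, so \eqref{h} and \eqref{holder} give
\begin{equation}\label{remainder}
\|\mathcal R\|_{p'}\lesssim\|h\|_\rho^2\big\||v|+|h|\big\|_{2^*}^{k-2}\big\||v|+|h|\big\|_p\lesssim N^{-2\beta}.
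\end{equation}

We estimate the other terms in \eqref{taylor} by Lemma \ref{JSS}, with $V=|v|^k$ or $V=|v|^{k-2}v^2$. Because $e^{i\tau\Delta}\bar h=\overline{e^{-i\tau\Delta}h}$, the hypothesis on $g$ gives
\begin{equation}\label{factors}
\|e^{i\tau\Delta}v\|_p+\|e^{i\tau\Delta}h\|_p+\|e^{i\tau\Delta}\bar h\|_p\lesssim1.
\end{equation}
Each $V$ is a product of $\frac k2=\frac2{d-2}$ factors $Q\in\{|v|^2,v^2\}$. Define $c\in(1,2]$ by $\frac1c=\frac12+\frac1p$, so that $\|\nabla Q\|_c\lesssim\|\nabla v\|_2\|v\|_p\lesssim1$. As $\widehat Q$ is supported in $|\xi|\le4N$ and $c<d$, the H\"older and Hausdorff--Young inequalities give
\[
\|\widehat Q\|_1\le\big\||\xi|^{-1}\big\|_{L^c(|\xi|\le4N)}\big\||\xi|\widehat Q\big\|_{c'}\lesssim N^{\frac dc-1}=N^{d-2-\beta}.
\]
By Young's convolution inequality, and since $N\ge1$ and $d\le4$,
\begin{equation}\label{potential}
\|\widehat V\|_1\lesssim N^{2-\frac{2\beta}{d-2}}\le N^{2-\beta}.
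\end{equation}

Combining Lemma \ref{JSS} with \eqref{factors} and \eqref{potential}, and \eqref{disp} with \eqref{remainder}, we obtain
\[
\|e^{i\tau\Delta}F(g)\|_p\lesssim N^{2-\beta}+|\tau|^{-1-\beta}N^{-2\beta}.
\]
For $N=|\tau|^{-\frac{1+\beta}{2+\beta}}\ge1$, both terms equal $|\tau|^{-1+\kappa}$.
\end{proof}

For example, when $d=4$ and $p=\infty$, the last bound is $N+|\tau|^{-2}N^{-2}$, and \eqref{near} improves the singularity from $|\tau|^{-2}$ to $|\tau|^{-2/3}$. We now return to the full range $2<p\le\infty$.

\begin{lemma}\label{late}
There is $\eta=\eta(M,d,p)>0$ with the following property. If $J$ is a compact interval with $\|\nabla u\|_{L^q_tL^r_x(J)}\le\eta$, and $t\in\R$, then
\[
\Big\|\int_Je^{i(t-s)\Delta}F(u(s))\,ds\Big\|_p\le\tfrac18\sup_{s\in J}\ \sup_{|\sigma|\le|t-s|}\|e^{i\sigma\Delta}u(s)\|_p.
\]
\end{lemma}

\begin{proof}
Call the integral $D$ and the double supremum $B$. Then $B<\infty$ because $u\in C(\R;H^3)$. We may assume $B>0$, since otherwise $u$ vanishes on $J$.

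\emph{Case 1: $p\le2^*$.} Here $\gamma\le1$. Define $a$ by
\[
\tfrac1a=\tfrac1{r'}+\tfrac{1-\gamma}d=\tfrac1p+\tfrac{k-1}{r^*}+\tfrac1r;
\]
the two expressions agree by \eqref{gamma} and \eqref{numerology}. We have $\frac1a<\frac12+\frac7{15}<1$. Applying in turn Sobolev embedding, \eqref{strichartz}, and Sobolev embedding again, we get
\[
\|D\|_p\lesssim\big\||\nabla|^\gamma D\big\|_2\lesssim\big\||\nabla|^\gamma F(u)\big\|_{L^{q'}_tL^{r'}_x(J)}\lesssim\|\nabla F(u)\|_{L^{q'}_tL^a_x(J)}.
\]
Since $|\nabla F(u)|\lesssim|u|^k|\nabla u|$ and $\frac1{q'}=\frac kq$, H\"older's inequality yields
\begin{equation}\label{low}
\|D\|_p\lesssim\|u\|_{L^\infty_tL^p_x(J)}\|u\|^{k-1}_{L^q_tL^{r^*}_x(J)}\|\nabla u\|_{L^q_tL^r_x(J)}\lesssim\eta^k\|u\|_{L^\infty_tL^p_x(J)}.
\end{equation}
The last norm is at most $B$, so it suffices to take $\eta$ small.

\emph{Case 2: $p>2^*$.} Apply the scaling \eqref{scaling}, replacing $J$ and $t$ by $\lambda^{-2}J$ and $\lambda^{-2}t$. This preserves all the hypotheses, and it multiplies both $\|D\|_p$ and $B$ by $\lambda^\beta$, where $\beta=\gamma-1>0$. We may therefore assume that $B=1$.

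Let $K>0$ and $0<\delta\le1$. By Bernstein's inequality and \eqref{low} at the exponent $2^*$,
\[
\|P_{\le K}D\|_p\lesssim K^\beta\|D\|_{2^*}\lesssim K^\beta\eta^k.
\]
For $P_{>K}D$ we apply Lemma \ref{fixed} with $g=u(s)$ and $\tau=t-s$. We use \eqref{near} when $|\tau|\le\delta$, as we may because $B=1$, and \eqref{far} otherwise. This gives
\[
\|P_{>K}D\|_p\lesssim\int_0^\delta\tau^{-1+\kappa}\,d\tau+K^{-\beta}\int_\delta^\infty\tau^{-1-\beta}\,d\tau\lesssim\delta^\kappa+(K\delta)^{-\beta}.
\]
Choose $\delta$ small, then $K$ large, and then $\eta$ small, each depending only on $M$, $d$, and $p$. We obtain $\|D\|_p\le\frac18$.
\end{proof}

\subsection{Bootstrap argument}

\begin{proposition}\label{apriori}
If $u$ satisfies \eqref{M} and \eqref{smooth}, then
\[
\|u(T)\|_p\lesssim|T|^{-\gamma}\|f\|_{p'}\qtq{for all}T\ne0.
\]
\end{proposition}

\begin{proof}
Fix $T\ne0$ and define
\[
w(t)=\min(|t|,|T|)^\gamma\qtq{and}X(s)=\sup_{t\ne0}\,w(t)\,\|e^{i(t-s)\Delta}u(s)\|_p.
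\]
Since $X(s)\lesssim|T|^\gamma\|u(s)\|_{H^3}$, the function $X$ is bounded on compact intervals. By \eqref{disp} and \eqref{smooth}, $X(t_0)\lesssim\|f\|_{p'}$. As $|T|^\gamma\|u(T)\|_p\le X(T)$, it is enough to carry this bound from $t_0$ to $T$.

Let $I$ be a compact interval with $\|\nabla u\|_{L^q_tL^r_x(I)}\le\eta$, where $\eta$ is given by Lemma \ref{late}. For $s_0,s_1\in I$ and $t\ne0$, Duhamel's formula reads
\begin{equation}\label{duhamel}
e^{i(t-s_1)\Delta}u(s_1)=e^{i(t-s_0)\Delta}u(s_0)\pm i\int_{s_0}^{s_1}e^{i(t-s)\Delta}F(u(s))\,ds.
\end{equation}
By \eqref{disp} and Lemma \ref{early}, the part of the integral where $|t-s|>|t|/4$ has $L^p$ norm at most $C|t|^{-\gamma}\|f\|_{p'}$, with $C=C(M,d,p)$.

The remaining values of $s$, if any, form a compact interval $J\subset I$. If $s\in J$ and $|\sigma|\le|t-s|$, then $|s+\sigma|\ge|t|/2$. Since $\gamma\le2$, it follows that
\[
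w(t)\|e^{i\sigma\Delta}u(s)\|_p\le4w(s+\sigma)\|e^{i\sigma\Delta}u(s)\|_p\le4X(s).
\]
By Lemma \ref{late}, the integral over $J$ therefore has $L^p$ norm at most $\frac12w(t)^{-1}\sup_IX$.

Multiply \eqref{duhamel} by $w(t)$, and take the $L^p$ norm and then the supremum over $t\ne0$ and $s_1\in I$. We find that
\[
\sup_IX\le X(s_0)+C\|f\|_{p'}+\tfrac12\sup_IX.
\]
The supremum is finite, so
\begin{equation}\label{step}
\sup_IX\le2X(s_0)+2C\|f\|_{p'}\qtq{for every}s_0\in I.
\end{equation}
By \eqref{bounds}, the interval between $t_0$ and $T$ is a union of at most
\[
1+\eta^{-q}\|\nabla u\|_{L^q_tL^r_x}^q\lesssim1
\]
consecutive intervals $I$ of this kind. Applying \eqref{step} on each in turn, starting from $t_0$, gives $X(T)\lesssim\|f\|_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be as in the theorem, and note that $u_0\in L^{p'}\cap L^{2^*}\subset L^2$. The functions $f_n=P_{\le n}u_0$ therefore belong to $H^3$. They converge to $u_0$ in $\dot H^1$ and satisfy $\|f_n\|_{p'}\lesssim\|u_0\|_{p'}$. Let $u_n$ be the solution with $u_n(0)=f_n$. By Propositions \ref{standard}(ii) and \ref{apriori}, for all large $n$ and all $t\ne0$,
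\[
\|u_n(t)\|_p\lesssim|t|^{-\gamma}\|u_0\|_{p'}.
\]
For each fixed $t$ we have $u_n(t)\to u(t)$ in $L^{2^*}$, and hence almost everywhere along a subsequence. The bound passes to $u(t)$, by Fatou's lemma if $p<\infty$ and directly if $p=\infty$.
\end{proof}

\section{Final-state problem}\label{sec:final}

The constant in Proposition \ref{apriori} does not depend on $t_0$, so we may send $t_0$ to $\pm\infty$.

\begin{proof}[Proof of Theorem \ref{final}]
Put $t_n=\pm n$ and $f_n=P_{\le n}u_\pm\in H^3\cap L^{p'}$, and let $u_n$ be the solution with $u_n(t_n)=e^{it_n\Delta}f_n$. Then
\[
\|u_n(t_n)-u(t_n)\|_{\dot H^1}\le\|f_n-u_\pm\|_{\dot H^1}+\|u_\pm-e^{-it_n\Delta}u(t_n)\|_{\dot H^1}\to0.
\]
By Proposition \ref{standard}(ii), $u_n(t)\to u(t)$ in $\dot H^1$ for every $t$, and Proposition \ref{apriori} applies to $u_n$ with $t_0=t_n$ for large $n$. Thus $\|u_n(t)\|_p\lesssim|t|^{-\gamma}\|u_\pm\|_{p'}$ for all $t\ne0$. We pass to the limit as in the proof of Theorem \ref{main}.
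\end{proof}

\begin{thebibliography}{99}

\bibitem{CW}
T.~Cazenave and F.~B. Weissler,
\emph{Asymptotically self-similar global solutions of the nonlinear Schr\"odinger and heat equations},
Math. Z. \textbf{228} (1998), 83--120.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao,
\emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$},
Ann. of Math. (2) \textbf{167} (2008), 767--865.

\bibitem{Dodson}
B.~Dodson,
\emph{Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 139--180.

\bibitem{FKVZ}
C.~Fan, R.~Killip, M.~Vi\c{s}an, and Z.~Zhao,
\emph{Dispersive decay for the mass-critical nonlinear Schr\"odinger equation},
Math. Z. \textbf{311} (2025), Paper No.~21.

\bibitem{FZ}
C.~Fan and Z.~Zhao,
\emph{Decay estimates for nonlinear Schr\"odinger equations},
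Discrete Contin. Dyn. Syst. \textbf{41} (2021), 3973--3984.

\bibitem{GHS}
Z.~Guo, C.~Huang, and L.~Song,
\emph{Pointwise decay of solutions to the energy critical nonlinear Schr\"odinger equations},
arXiv:2205.05244.

\bibitem{JL}
T.~Jiang and K.~Li,
\emph{Strong and weak-type dispersive estimates for the energy-critical nonlinear Schr\"odinger equation with an inverse-square potential},
arXiv:2609.07585.

\bibitem{JSS}
J.-L. Journ\'e, A.~Soffer, and C.~D. Sogge,
\emph{Decay estimates for Schr\"odinger operators},
Comm. Pure Appl. Math. \textbf{44} (1991), 573--604.

\bibitem{KM}
C.~E. Kenig and F.~Merle,
\emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case},
Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KV}
R.~Killip and M.~Vi\c{s}an,
\emph{Nonlinear Schr\"odinger equations at critical regularity},
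in Evolution Equations, Clay Math. Proc. \textbf{17}, Amer. Math. Soc., 2013, 325--437.

\bibitem{Kowalski}
M.~Kowalski,
\emph{Dispersive decay for the energy-critical nonlinear Schr\"odinger equation},
arXiv:2411.01466.

\bibitem{LS}
J.-E. Lin and W.~A. Strauss,
\emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation},
J. Funct. Anal. \textbf{30} (1978), 245--263.

\bibitem{QS}
J.~Qian and M.~Song,
\emph{Dispersive decay for the mass-critical Schr\"odinger equation when $d\ge3$},
arXiv:2607.22054.

\bibitem{RV}
E.~Ryckman and M.~Vi\c{s}an,
\emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$},
Amer. J. Math. \textbf{129} (2007), 1--60.

\bibitem{SW}
A.~Soffer and X.~Wu,
\emph{$L^p$ boundedness of the scattering wave operators of Schr\"odinger dynamics with time-dependent potentials and applications},
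arXiv:2012.14356.

\bibitem{TV}
T.~Tao and M.~Vi\c{s}an,
\emph{Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions},
Electron. J. Differential Equations (2005), No.~118.

\bibitem{WXZ}
J.~Wang, C.~Xu, and F.~Zhang,
\emph{Decay estimates for nonlinear Schr\"odinger equation with the inverse-square potential},
arXiv:2412.11424.

\end{thebibliography}

\end{document}
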